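\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\na}{\nabla}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Inhomogeneous Navier--Stokes equations with bounded density]
{A short proof of global unique solvability for the inhomogeneous
Navier--Stokes equations with bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Paicu, Zhang and Zhang.
If the initial density lies between two positive constants, the incompressible
inhomogeneous Navier--Stokes equations have a unique global solution, obeying
time-weighted bounds, whenever $u_0\in H^s(\R^2)$ with $s>0$, or
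$u_0\in H^1(\R^3)$ with $\|u_0\|_{L^2}\|\na u_0\|_{L^2}$ small. The fractional
weights come from comparing the velocity with a time-independent field. The
higher estimates come, in both dimensions, from the same two scalar
differential inequalities. The proof needs no theory of smooth solutions, no
auxiliary linear momentum equation and no interpolation of operators.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\rho_t+u\cdot\na\rho=0,\qquad (t,x)\in\R^+\times\R^d,\quad d=2,3,\\
\rho(u_t+u\cdot\na u)-\Delta u+\na p=0,\\
\dive u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{array}\right.
\end{equation}
for the density $\rho$, velocity $u$ and pressure $p$ of a viscous
incompressible fluid, such as a mixture of liquids of different densities. We
assume throughout that
\begin{equation}\label{data}
0<c_0\le\rho_0\le C_0<\infty,\qquad \dive u_0=0,
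\end{equation}
so the density may have large jumps.

For global weak solutions of finite energy we refer to \cite{AKM,Lions}.
Ladyzhenskaya and Solonnikov \cite{LS} obtained unique solutions for $C^1$
densities. Danchin and Mucha \cite{DM1,DM2} reached discontinuous densities by
means of Lagrangian coordinates; their global results require the density to be
close to a constant. Paicu, Zhang and Zhang \cite{PZZ} removed that condition,
and lowered the regularity of $u_0$ by using time weights in the manner of
Hoff \cite{Hoff}.

Later work treated vacuum \cite{DM3} and rougher velocities
\cite{CZZ,Zhang,DW,Danchin}. Hao, Shao, Wei and Zhang \cite{HSWZ} reached the
critical spaces $L^2(\R^2)$ and $\dot H^{1/2}(\R^3)$; see also
\cite{Sk,Wang}. Crin-Barat, \v Skondri\'c and Violini \cite{CSV} took the
solutions of \cite{PZZ} as given and proved their uniqueness among weak
solutions by the relative energy method. Our purpose is to prove the two main
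theorems of \cite{PZZ}, estimates included, directly from textbook tools.

We write $\|\cdot\|$ for the norm of $L^2(\R^d)$, and
\[
\|f\|_\rho=\|\sqrt\rho f\|,\qquad \dot u=u_t+u\cdot\na u,\qquad
\sigma(t)=\min(1,t).
\]
By a \emph{solution} of \eqref{INS} we mean $(\rho,u,\na p)$ with
$c_0\le\rho\le C_0$,
\[
u\in C([0,\infty);L^2)\cap L^2_\loc([0,\infty);H^1),\qquad
u_t,\ \na^2u,\ \na p\in L^2_\loc((0,\infty);L^2),
\]
such that $u(0)=u_0$, the second and third equations hold almost everywhere,
and $\rho_t+\dive(\rho u)=0$, $\rho(0)=\rho_0$ hold weakly. As usual, $\rho$ is
taken weakly-$*$ continuous in time. The functionals of \cite{PZZ} are
\begin{align*}
A_0(T)&=\tfrac12\sup_{(0,T]}\|u\|_\rho^2+\int_0^T\|\na u\|^2dt,\\
A_1(T)&=\tfrac12\sup_{(0,T]}\sigma^{1-s}\|\na u\|^2
 +\int_0^T\sigma^{1-s}\bigl(\|u_t\|_\rho^2+\|\na^2u\|^2+\|\na p\|^2\bigr)dt,\\
A_2(T)&=\tfrac12\sup_{(0,T]}\sigma^{2-s}
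 \bigl(\|u_t\|_\rho^2+\|\na^2u\|^2+\|\na p\|^2\bigr)
 +\int_0^T\sigma^{2-s}\|\na u_t\|^2dt,
\end{align*}
with essential suprema. \emph{When $d=3$ we always take $s=1$.}

\begin{thm}\label{thm2}
Let $d=2$ and $0<s\le1$. Assume \eqref{data} and $u_0\in H^s(\R^2)$. Then
\eqref{INS} has exactly one solution. It satisfies
\begin{equation}\label{energy}
\|u(t)\|_\rho^2+2\int_0^t\|\na u\|^2d\tau=\|\sqrt{\rho_0}u_0\|^2
\qquad(t\ge0),
\end{equation}
and, for all $T>0$ and some $C=C(c_0,C_0)$,
\begin{gather*}
A_0(T)\le C\|u_0\|^2,\qquad A_1(T)\le C\|u_0\|_{H^s}^2e^{C\|u_0\|^4},\\
A_2(T)\le C\bigl(\|u_0\|_{H^s}^2+\|u_0\|_{H^s}^4\bigr)e^{C\|u_0\|^4}.
\end{gather*}
\end{thm}

\begin{thm}\label{thm3}
Let $d=3$. There are $\varepsilon_0,C>0$, depending only on $C_0$, with the
following property. If \eqref{data} holds, $u_0\in H^1(\R^3)$ and
$\|u_0\|\,\|\na u_0\|\le\varepsilon_0$, then \eqref{INS} has exactly one
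solution. It satisfies \eqref{energy} and, for all $T>0$,
\[
\|\na u(T)\|^2\le2\|\na u_0\|^2,\qquad A_1(T)\le C\|\na u_0\|^2,\qquad
A_2(T)\le C\bigl(1+\|\na u_0\|^4\bigr)\|\na u_0\|^2.
\]
\end{thm}

\begin{rmk}
These are Theorems 1.1 and 1.2 of \cite{PZZ}, whose three-dimensional
functionals are $B_0=2A_0$, $B_1=2A_1$ and $B_2\le2A_2$. Our uniqueness class
contains theirs, because $A_1(T)<\infty$ implies $u_t\in L^1(0,T;L^2)$. Our
three-dimensional bound for $A_2$ has no exponential factor.

Three details of the statements in \cite{PZZ} cannot be read literally when
$u_0\ne0$. If $s>1$, then $A_1=\infty$, so such data must be treated with the
weights for $s=1$. The bound $B_0\le\|\sqrt{\rho_0}u_0\|^2$ must be understood
as \eqref{energy}, without the supremum. Finally, $B_1\le2\|\na u_0\|^2$ needs
a larger constant. Indeed, for $\rho\equiv1$, integrating
$-\frac d{dt}\|\na u\|^2\le\|u_t\|^2+\|\na^2u\|^2$ gives
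$B_1(\infty)\ge3\|\na u_0\|^2$.
\end{rmk}

\begin{rmk}
The simplification comes from three changes.

(i) In \cite{PZZ} the fractional weights are obtained by applying the
Riesz--Thorin and Stein theorems to an auxiliary linear momentum equation. In
\cite{Zhang,Danchin,HSWZ} the solution is decomposed along that equation. We
only estimate the energy of $u-v$, where $v$ is a fixed frequency truncation of
$u_0$ (Lemma \ref{frozen}). The bound that results is the familiar
$K$-functional of real interpolation, but no linear problem has to be solved.

(ii) Like \cite{PZZ}, we test with $u_t$. This avoids the pressure term that
arises from testing with $\dot u$, as in \cite{HSWZ,Wang}, and the Hardy--BMO
duality used to control it. Unlike \cite{PZZ}, we leave $\dot u$ unexpanded.
One computation then covers both dimensions (Lemma \ref{ineq}), and the highest
estimate closes by absorption (Lemma \ref{absorb}).

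(iii) We do not start from an existence theorem for smooth data. We use a
Galerkin scheme (compare \cite{AKM,Li}) with the particle displacement as an
unknown, in the spirit of \cite{EM}. The scheme is then an ordinary
differential equation in a Hilbert space, and $\rho_0$ need not be regularized.
\end{rmk}

\begin{rmk}
The mechanism of our uniqueness proof is known. Danchin and Wang \cite{DW}
combined the relative energy with an $\dot H^{-1}$ bound for the difference of
the densities. The $W^{-1,r}$ version is that of \cite{CSV}, and the duality
argument appears in \cite{DW,HSWZ}. We shorten it by choosing one exponent $r$
for which the plain $H^1$ product estimate suffices in both dimensions. The
critical results of \cite{HSWZ} are not reproved here.
\end{rmk}

\section{Construction of global solutions to \eqref{INS}}\label{sec2}

In this section $C$ depends only on $c_0,C_0$ if $d=2$, and only on $C_0$ if
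$d=3$. We use the Gagliardo--Nirenberg inequalities \cite{Nir}
\begin{gather}
\|f\|_{L^q}\le C_q\|f\|^{1-\theta}\|\na f\|^\theta,\qquad
\theta=d\bigl(\tfrac12-\tfrac1q\bigr)\in[0,1],\quad q<\infty,\label{GN}\\
\|f\|_{L^\infty}^2+\|\na f\|_{L^d}^2\le C\|\na^{d-2}f\|\,\|\na^2f\|,\qquad
\|\na f\|_{L^4}^2\le C\|f\|_{L^\infty}\|\na^2f\|.\label{Agmon}
\end{gather}
If $\rho$ is bounded, $u\in L^\infty(I;L^2)$ and $\rho_t+\dive(\rho u)=0$ on a
compact time interval $I$, then, by density of test functions,
\begin{equation}\label{transport}
\frac d{dt}\int\rho f\,dx=\int\rho(f_t+u\cdot\na f)\,dx
\qquad\text{for }f\in W^{1,1}(I;L^1)\cap L^1(I;H^1).
\end{equation}
This applies to products of two functions in $H^1(I;L^2)\cap L^2(I;H^2)$, since
$H^2$ is an algebra.

\subsection{Approximate solutions}

For $n>0$ let $V_n$ be the space of divergence-free $L^2$ fields with Fourier
transform supported in $\{|\xi|\le n\}$. Let $P_n$ be the orthogonal projection
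onto $V_n$. All $H^k$ norms are equivalent on $V_n$.

\begin{lem}\label{approx}
There are $u\in C^1([0,\infty);V_n)$, with $u_t$ locally Lipschitz, and
$c_0\le\rho\le C_0$, such that $(\rho,u)(0)=(\rho_0,P_nu_0)$,
$\rho_t+\dive(\rho u)=0$, and
\begin{gather}
\int\rho\dot u\cdot\phi\,dx+\int\na u:\na\phi\,dx=0
\qquad\text{for all }\phi\in V_n,\label{G}\\
\|u(t)\|_\rho^2+2\int_0^t\|\na u\|^2d\tau\le C_0\|u_0\|^2.\label{E}
\end{gather}
\end{lem}

\begin{proof}
For $\eta\in L^2(\R^d;\R^d)$ put $f^\eta(x)=f(x+\eta(x))$. Since $f^0=f$ and
$\|f^\eta-f^\zeta\|\le\|\na f\|_{L^\infty}\|\eta-\zeta\|$, the map
$(\eta,f)\mapsto f^\eta$ from $L^2\times H^3$ to $L^2$ is Lipschitz on bounded
sets. Consider the system
\begin{equation}\label{ODE}
\eta_t=u^\eta,\qquad
\int\rho_0(u_t+u\cdot\na u)^\eta\cdot\phi^\eta\,dx+\int\na u:\na\phi\,dx=0
\quad(\phi\in V_n).
\end{equation}
The form $b_\eta(\psi,\phi)=\int\rho_0\psi^\eta\cdot\phi^\eta dx$ is coercive on
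$V_n$ for $\eta$ in an open set $\mathcal O\subset L^2$ containing $0$. There
we can solve for $u_t$, and \eqref{ODE} becomes a locally Lipschitz
differential equation on $\mathcal O\times V_n$. Let $(\eta,u)$ be its maximal
solution starting from $(0,P_nu_0)$.

The first equation says that $X=\mathrm{id}+\eta$ is the flow of $u$, so $X(t)$
is a measure-preserving diffeomorphism. Put $\rho(t)=\rho_0\circ X(t)^{-1}$.
Then $\int\rho f\,dx=\int\rho_0f^\eta dx$. This gives the continuity equation,
turns the second equation into \eqref{G}, and shows that
$b_\eta(\phi,\phi)\ge c_0\|\phi\|^2$. Taking $\phi=u$ gives \eqref{E}. Hence
$u$ and $\eta_t$ are bounded in $L^2$, and so is $u_t$ (take $\phi=u_t$). If
the maximal time were finite, $(\eta,u)$ would converge to a point at which
$b_\eta$ is still coercive, and the solution could be continued.
\end{proof}

\subsection{Estimates common to both dimensions}

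Let $(\rho,u)$ be given by Lemma \ref{approx}. Fix $T>0$ and set
\[
y=\|\na u\|^2,\qquad z=\|u_t\|_\rho^2,\qquad
D=\|u_t\|_\rho^2+\|\dot u\|_\rho^2,\qquad K=\sup_{[0,T]}\|\na^{d-2}u\|.
\]

\begin{lem}\label{ineq}
Almost everywhere on $[0,T]$,
\begin{gather}
\|\na^2u\|^2\le C_0D,\qquad D\le4z+CK^2y^2,\label{d0}\\
y'+\tfrac12D\le CK^2y^2,\label{d1}\\
z'+\tfrac12\bigl(\|\na u_t\|^2+\|\na\dot u\|^2\bigr)\le CKD^{3/2}.\label{d2}
\end{gather}
\end{lem}

\begin{proof}
Taking $\phi=\Delta u$ in \eqref{G} gives
$\|\na^2u\|=\|\Delta u\|\le\|\rho\dot u\|$, which is the first claim. By
\eqref{Agmon},
\begin{equation}\label{key}
\|u\|_{L^\infty}^2+\|\na u\|_{L^d}^2\le CKD^{1/2}.
\end{equation}
Put $R=KD^{3/2}$ and $N=u\cdot\na u=\dot u-u_t$. Then \eqref{key} and
\eqref{Agmon} give
\begin{equation}\label{N}
\|N\|_\rho^2\le CKD^{1/2}y\le\tfrac18D+CK^2y^2,\qquad
\|\na N\|\le C\|u\|_{L^\infty}\|\na^2u\|\le CR^{1/2}.
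\end{equation}
Since $D\le3z+2\|N\|_\rho^2$, the second claim in \eqref{d0} follows. Next take
$\phi=u_t$ and use $2\dot u\cdot u_t=|\dot u|^2+|u_t|^2-|N|^2$. We get
$y'+D=\|N\|_\rho^2$, hence \eqref{d1}.

Now differentiate \eqref{G} in time, using \eqref{transport} with
$f=\dot u\cdot\phi$, and then put $\phi=u_t$. (As $V_n$ is separable, the
exceptional set of times is independent of $\phi$.) Since
$\partial_t\dot u=(\partial_t+u\cdot\na)u_t+u_t\cdot\na u$, this yields
\[
\tfrac12z'+\|\na u_t\|^2
=-\int\rho\,(u_t\cdot\na u)\cdot u_t\,dx
 -\int\rho\,u\cdot\na(\dot u\cdot u_t)\,dx.
\]
The first integral is bounded by $C\|\na u\|\,\|u_t\|_{L^4}^2$ if $d=2$, and by
$C\|\na u\|_{L^3}\|u_t\|_\rho\|u_t\|_{L^6}$ if $d=3$. By \eqref{GN}, in either
case it is at most $C\|\na u\|_{L^d}D^{1/2}\|\na u_t\|$. The second is at most
$C\|u\|_{L^\infty}D^{1/2}(\|\na\dot u\|+\|\na u_t\|)$. By \eqref{N} we have
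$\|\na\dot u\|\le\|\na u_t\|+CR^{1/2}$. So \eqref{key} gives
\[
\tfrac12z'+\|\na u_t\|^2\le CR^{1/2}\|\na u_t\|+CR\le\tfrac14\|\na u_t\|^2+CR.
\]
Together with $\frac12\|\na\dot u\|^2\le\|\na u_t\|^2+CR$, this proves
\eqref{d2}.
\end{proof}

We have to bound the two finite quantities
\begin{align*}
M_1&=\sup_{(0,T]}\sigma^{1-s}y+\int_0^T\sigma^{1-s}D\,dt,\\
M_2&=\sup_{(0,T]}\sigma^{2-s}D
+\int_0^T\sigma^{2-s}\bigl(\|\na u_t\|^2+\|\na\dot u\|^2\bigr)dt.
\end{align*}

\begin{lem}\label{absorb}
$M_2\le C(M_1+K^2M_1^2)$.
\end{lem}

\begin{proof}
Since $\sigma\le1$, we have
\[
(\sigma^{2-s})'z\le2\sigma^{1-s}D,\qquad
\sigma^{2-s}D^{3/2}\le M_2^{1/2}\sigma^{1-s}D,\qquad
\sigma^{2-s}y^2\le M_1^2.
\]
Multiply \eqref{d2} by $\sigma^{2-s}$, integrate, and use \eqref{d0}. We obtain
$M_2\le C(M_1+KM_1M_2^{1/2}+K^2M_1^2)$, and Young's inequality concludes.
\end{proof}

\subsection{Estimates in 2-D}

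Here \eqref{E} gives $K\le C\|u_0\|$ and
$K^2\int_0^\infty y\,dt\le C\|u_0\|^4$ for every $T$. The following lemma is
where the fractional regularity of $u_0$ enters.

\begin{lem}\label{frozen}
For $0<s<1$,
\[
(1-s)\int_0^\infty t^{-s}y\,dt\le Ce^{C\|u_0\|^4}\|u_0\|_{H^s}^2.
\]
\end{lem}

\begin{proof}
Let $v\in V_n$ be independent of time, and put $w=u-v$. Then
$w_t+u\cdot\na w=\dot u-u\cdot\na v$ and
$2\na u:\na w=|\na u|^2+|\na w|^2-|\na v|^2$. So \eqref{G} with $\phi=w$ gives
\begin{align*}
\frac d{dt}\|w\|_\rho^2+y+\|\na w\|^2
&=\|\na v\|^2-2\int\rho\,(u\cdot\na v)\cdot w\,dx\\
&\le2\|\na v\|^2+C\|u\|_{L^4}^2\|w\|_{L^4}^2\\
&\le2\|\na v\|^2+\|\na w\|^2+CK^2y\|w\|_\rho^2,
\end{align*}
where the last step uses \eqref{GN}. By Gronwall's inequality,
\[
\int_0^ty\,d\tau\le Ce^{C\|u_0\|^4}\bigl(\|P_nu_0-v\|^2+t\|\na v\|^2\bigr).
\]
For a given $t$, choose $v=P_\lambda u_0$ with $\lambda=\min(n,t^{-1/2})$. Then
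\[
\int_0^ty\,d\tau\le
Ce^{C\|u_0\|^4}\int\min(1,t|\xi|^2)\,|\widehat{u_0}(\xi)|^2d\xi.
\]
Multiply by $st^{-1-s}$ and integrate over $t>0$. By Fubini's theorem the left
side becomes $\int_0^\infty t^{-s}y\,dt$. On the right,
$s\int_0^\infty t^{-1-s}\min(1,t|\xi|^2)\,dt=|\xi|^{2s}/(1-s)$.
\end{proof}

By \eqref{d1},
\[
(\sigma^{1-s}y)'+\tfrac12\sigma^{1-s}D\le(1-s)t^{-s}y+CK^2y\,(\sigma^{1-s}y).
\]
Apply Gronwall's inequality, with Lemma \ref{frozen} if $s<1$ and with
$y(0)\le\|\na u_0\|^2$ if $s=1$. Then apply Lemma \ref{absorb}, noting that
$K^2\le Ce^{\|u_0\|^4}$. The result is
\begin{equation}\label{M2d}
M_1\le C\|u_0\|_{H^s}^2e^{C\|u_0\|^4},\qquad
M_2\le C\bigl(\|u_0\|_{H^s}^2+\|u_0\|_{H^s}^4\bigr)e^{C\|u_0\|^4}.
\end{equation}

\subsection{Estimates in 3-D}

Here $K^2=\sup_{[0,T]}y$. Integrating \eqref{d1} and using \eqref{E}, we find
$C_1=C_1(C_0)$ such that
\[
y(t)+\tfrac12\int_0^tD\,d\tau\le\|\na u_0\|^2+C_1\|u_0\|^2K^4
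\qquad(0\le t\le T).
\]
Choose $\varepsilon_0$ with $8C_1\varepsilon_0^2\le1$. As long as
$K^2\le2\|\na u_0\|^2$, the right side is at most $\frac32\|\na u_0\|^2$. Since
$K$ is continuous in $T$, this bound holds for all $T$ (the case $u_0=0$ being
trivial by \eqref{E}). With Lemma \ref{absorb} we conclude that
\begin{equation}\label{M3d}
K^2\le2\|\na u_0\|^2,\qquad M_1\le C\|\na u_0\|^2,\qquad
M_2\le C\bigl(1+\|\na u_0\|^4\bigr)\|\na u_0\|^2.
\end{equation}

\subsection{Existence of the solution}

\begin{proof}[Proof of the existence part of Theorems \ref{thm2} and \ref{thm3}]
Denote the approximate solutions by $(\rho_n,u_n)$. The bounds \eqref{E},
\eqref{M2d} and \eqref{M3d} are uniform in $n$ and $T$. By the Cauchy--Schwarz
inequality,
\[
\|u_n(t)-u_n(t')\|^2\le c_0^{-1}M_1\int_{t'}^t\sigma^{s-1}d\tau
\qquad(0\le t'\le t\le T).
\]
As $s>0$, the $u_n$ are equicontinuous in $L^2$. They are bounded in $H^2$
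locally uniformly in $t>0$, and $u_n(0)\to u_0$. By the theorems of Rellich and
Ascoli, along a subsequence,
\[
u_n\to u\ \text{ in }C([0,T];L^2_\loc)\text{ for all }T,\qquad
\na u_n\to\na u\ \text{ in }L^2_\loc((0,\infty)\times\R^d),
\]
and $\rho_n\rightharpoonup\rho$ weakly-$*$ in $L^\infty$. The limit has the
regularity required of $u$ and $\rho$ in our definition of a solution. It takes
the initial data and solves the continuity equation.

By \eqref{transport},
$\rho\dot u=(\rho u)_t+\dive(\rho u\otimes u)$ for $t>0$, and likewise for
$(\rho_n,u_n)$. Also $u_n\cdot\na u_n\to u\cdot\na u$ in $L^1_\loc$ for $t>0$.
Hence
\[
\dot u_n\rightharpoonup\dot u,\qquad
\rho_n\dot u_n\rightharpoonup\rho\dot u,\qquad
\rho_n\partial_tu_n\rightharpoonup\rho u_t
\]
as distributions and, being bounded, weakly in $L^2_\loc((0,\infty);L^2)$. Thus
\eqref{G} holds in the limit for $\phi$ in any $V_m$. It follows that
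$\Delta u-\rho\dot u$ is orthogonal to all divergence-free $L^2$ fields, so it
is a gradient $\na p$. Moreover
\[
\|\na^2u\|^2+\|\na p\|^2=\|\rho\dot u\|^2\le C_0\|\dot u\|_\rho^2.
\]

The bounds \eqref{M2d} and \eqref{M3d} pass to the limit by weak lower
semicontinuity. For the terms weighted by $\rho$ we use the convexity of
$(\rho,g)\mapsto|g|^2/\rho$, with $g=\rho u_t$ and $g=\rho\dot u$; this
introduces no dependence on $c_0$. Since $A_i\le CM_i$ for $i=1,2$, the stated
bounds for $A_1$ and $A_2$ follow. Finally, \eqref{transport} with $f=|u|^2$
and continuity at $t=0$ give \eqref{energy}, and with it the bound for $A_0$.
\end{proof}

\section{Uniqueness of solutions}

Let $(\bar\rho,\bar u,\na\bar p)$ be the solution of Section \ref{sec2}, and
let $a=\bar u_t+\bar u\cdot\na\bar u$. Let $(\rho,u,\na p)$ be any solution
with the same data, and put $w=u-\bar u$. We work on an arbitrary interval
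$(0,T)$; constants may now depend on $T$, $s$ and the data. The bounds for
$M_1$ and $M_2$ give
\[
G(t):=t^{(1-s)/2}\|a(t)\|+t^{1-s/2}\|\na a(t)\|\in L^2(0,T).
\]
Set $r=4/(2-s)$ and let $\theta$ be the corresponding exponent in \eqref{GN}.
In both dimensions,
\begin{equation}\label{exps}
r>d,\qquad\theta=\frac{ds}4<s,\qquad\frac1{r'}=\frac12+\frac s4,\qquad
H^1\subset L^{4/s}.
\end{equation}

\subsection{Lipschitz regularity of the velocity}

\begin{lem}\label{lip}
$\bar u\in L^1(0,T;W^{1,\infty})$.
\end{lem}

\begin{proof}
By \eqref{GN}, $\|a\|_{L^r}\le Ct^{(s-\theta-1)/2}G$. This is integrable
because $\theta<s$. The field $\Delta\bar u$ is the Leray projection of
$\bar\rho a$, and the Riesz transforms are bounded on $L^r$ \cite{Stein}, so
$\|\na^2\bar u\|_{L^r}\le C\|a\|_{L^r}$. As $r>d$, Sobolev embedding gives
$\|\bar u\|_{W^{1,\infty}}\le C(\|\bar u\|_{H^1}+\|a\|_{L^r})$.
\end{proof}

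\subsection{Comparison of the densities}

\begin{lem}\label{dens}
For $0<t<T$ and $\phi\in L^1\cap W^{1,r'}$,
\[
\Bigl|\int(\rho-\bar\rho)(t)\,\phi\,dx\Bigr|
\le C\|\na\phi\|_{L^{r'}}\int_0^t\|w\|_{L^r}\,d\tau.
\]
\end{lem}

\begin{proof}
By density we may take $\phi\in C_c^\infty$. Let $\Phi$ solve
$\Phi_\tau+\bar u\cdot\na\Phi=0$ on $[0,t]$ with $\Phi(t)=\phi$; it is the
composition of $\phi$ with the flow of $\bar u$. This flow preserves measure
and is uniformly bi-Lipschitz by Lemma \ref{lip}. So $\Phi$ is Lipschitz in $x$,
has compact support, and satisfies
$\|\na\Phi(\tau)\|_{L^{r'}}\le C\|\na\phi\|_{L^{r'}}$. Applying
\eqref{transport} with $f=\Phi$ to both solutions and subtracting, we get
\[
\int(\rho-\bar\rho)(t)\,\phi\,dx=\int_0^t\!\!\int\rho\,w\cdot\na\Phi\,dx\,d\tau.
\]
H\"older's inequality finishes the proof.
\end{proof}

\subsection{Proof of uniqueness}

\begin{proof}[Proof of the uniqueness part of Theorems \ref{thm2} and \ref{thm3}]
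The difference of the momentum equations is
\[
\rho(w_t+u\cdot\na w)-\Delta w+\na(p-\bar p)
=-\rho\,w\cdot\na\bar u-(\rho-\bar\rho)a.
\]
Testing with $w$ and using \eqref{transport}, we obtain, for almost every $t$,
\begin{equation}\label{rel}
\frac12\frac d{dt}\|w\|_\rho^2+\|\na w\|^2
\le C_0\|\na\bar u\|_{L^\infty}\|w\|^2
+\Bigl|\int(\rho-\bar\rho)\,a\cdot w\,dx\Bigr|.
\end{equation}
Let $E(t)=\sup_{[0,t]}\|w\|^2+\int_0^t\|\na w\|^2d\tau$, a bounded function on
$[0,T]$. By \eqref{GN}, \eqref{exps} and H\"older's inequality,
\[
\int_0^t\|w\|_{L^r}\,d\tau\le Ct^{1-\theta/2}E^{1/2},\qquad
\|a\cdot w\|_{W^{1,r'}}\le C\|a\|_{H^1}\|w\|_{H^1}.
\]
Also $t^{1-\theta/2}\|a\|_{H^1}\le CG$, because $\theta<s$. Hence Lemma
\ref{dens} with $\phi=a\cdot w$ bounds the last term of \eqref{rel} by
\[
CGE^{1/2}\|w\|_{H^1}\le\tfrac12\|\na w\|^2+C(1+G^2)E.
\]
Since $\|w(t)\|\to0$ as $t\to0$ and $\rho\ge c_0$, integrating \eqref{rel}
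gives
\[
E(t)\le C\int_0^t\bigl(1+G^2+\|\na\bar u\|_{L^\infty}\bigr)E\,d\tau.
\]
The coefficient is integrable by Lemma \ref{lip}, so $E=0$ by Gronwall's
inequality. Thus $u=\bar u$. Lemma \ref{dens} then gives $\rho=\bar\rho$, and
the momentum equation gives $\na p=\na\bar p$.
\end{proof}

\end{document}
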